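\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\EU}{\mathbf{E}}
\newcommand{\PU}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dJ}{d_{J_1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{H\"older Continuity of the It\^o Map on Skorokhod Space\\ and Rates of Convergence for Stochastic Integrals}
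\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a quantitative form of the classical limit theorems for stochastic integrals and stochastic differential equations on Skorokhod space. For a bounded Lipschitz coefficient, the It\^o map is shown to be H\"older continuous of every order $\gamma<1/2$, in the uniform and $J_1$ metrics, on sets of paths that have probability close to one under every semimartingale law with given bounds on its characteristics. Hence, for integrators with good decompositions, any rate of convergence $\varepsilon_n$ passes to the solutions as $\varepsilon_n^\gamma$, whatever coupling was used to obtain it. The exponent cannot exceed $1/2$, even for Brownian motion with a random constant volatility. The proof rests on a random partition of time that is non-anticipating and yet stable under anticipating perturbations of the path.
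\end{abstract}

\section{Introduction}

This paper studies the speed at which stochastic integrals and solutions of stochastic differential equations converge on Skorokhod space. We work with c\`adl\`ag paths on $[0,1]$, write $|x|^*_t=\sup_{s\le t}|x_s|$ and $|x|^*=|x|^*_1$, and use the metric
\[
\dJ(x,x')=\inf_\lambda\ |\lambda-\mathrm{Id}|^*\vee|x-x'\circ\lambda|^*,
\]
where $\lambda$ runs over the time changes, that is, the increasing homeomorphisms of $[0,1]$. Given a $d$-dimensional semimartingale $X$ with $X_0=0$, a Lipschitz function $\sigma:\R^p\to\R^{p\times d}$ and $y\in\R^p$, let $Y$ solve
\begin{equation}\label{eq:sde}
Y_t=y+\int_0^t\sigma(Y_{s-})\dd X_s .
\end{equation}
The solutions driven by $X^n$ and $X'$ are denoted by $Y^n$ and $Y'$.

By the work of Jakubowski, M\'emin \& Pag\`es \cite{JMP}, S{\l}omi\'nski \cite{Slo} and Kurtz \& Protter \cite{KP}, weak $J_1$ convergence $X^n\Rightarrow X$ implies $(X^n,Y^n)\Rightarrow(X,Y)$ when the $X^n$ are predictably uniformly tight (P-UT). Jakubowski \cite{Jak} and S{\o}jmark \& Wunderlich \cite{SW} have carried the theory of integrals to weaker topologies. The latter replace P-UT by the notion of good decompositions, and show that it is necessary for the continuity of It\^o integration. These theorems give no rate, although a rate for the integrators is often known. Writing $\cW(X,X')$ for the infimum of $\E[\dJ(X,X')\wedge1]$ over all couplings, one would like an estimate
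\begin{equation}\label{eq:question}
\cW\bigl((X,Y),(X',Y')\bigr)\le C\,\cW(X,X')^\gamma
\end{equation}
in which $C$ depends on $X$ and $X'$ only through the bounds that the qualitative theory already requires.

We prove \eqref{eq:question} for every $\gamma<1/2$ and show that it fails for every $\gamma>1/2$. Jumps and random clocks are allowed, and no non-degeneracy, Markov property or differentiability of $\sigma$ is assumed. The estimate comes from a pathwise statement. The It\^o map $X\mapsto Y$ is in general discontinuous, but it is $\gamma$-H\"older on a set of paths that is large for all of these laws at once.

\begin{remark}[Arbitrary couplings]
The couplings in $\cW$ need not respect the filtrations. Each process may anticipate the other, as happens in the construction of Koml\'os, Major \& Tusn\'ady \cite{KMT}. There need not be any filtration in which both are semimartingales, so It\^o calculus cannot be applied to $Y-Y'$.
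\end{remark}

\subsection{Quantitative stability of the It\^o map}

The quantitative results known to us are of two kinds. The first kind measures the distance between integrators within a common filtration. It includes stability in the semimartingale topology \cite{Eme}, error estimates for the Euler scheme \cite{JP}, and estimates in the adapted Wasserstein distance \cite{BBBE}. The second kind comes from rough paths \cite{Lyo}, where the solution is a locally Lipschitz function of the driver together with its iterated integrals. See \cite{CF,FZK} for general semimartingales and \cite{FK} for rates in diffusion approximation. Here any coupling is allowed, but a rate for the iterated integrals has to be supplied. Moreover, $\sigma$ needs about two derivatives, since uniqueness can fail for rough equations below that regularity \cite{Dav}. For Lipschitz $\sigma$, Bichteler \cite{Bic} and Karandikar \cite{Kar} realise the solution as a function of the driving path, without a modulus of continuity. We are not aware of an earlier estimate of the form \eqref{eq:question} for general semimartingales.

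Our argument starts, as in \cite{Bic,Kar}, from an Euler scheme that is updated whenever $X$ has moved by about $\delta$. Its error is of order $\delta$. If the same update times could be used for an integrator at distance $\varepsilon$, the two schemes would differ by about $\varepsilon/\delta$, which suggests $\delta=\sqrt\varepsilon$. However, each integrator needs its own stopping times. Ordinary hitting times are too unstable for this purpose, because one coordinate may linger near a threshold while another travels far. The main new step is a construction that postpones each update through a cascade of finer, randomly shifted thresholds.

Two further tools are borrowed. The play operator \cite{KPo} has been used to approximate semimartingales by {\L}ochowski \& Mi{\l}o\'s \cite{LM}. Telescoping along a H\"older stochastic flow, in order to control anticipating perturbations, follows Shaposhnikov \cite{Sha}.

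\subsection{Overview of the paper}

Section \ref{sec:main} states the pathwise theorem and its consequences for rates of convergence. Section \ref{sec:sharp} shows that the exponent is optimal, and Section \ref{sec:ctrw} gives an application to continuous-time random walks. The proofs are in Sections \ref{sec:proofs} and \ref{sec:proofsharp}. Appendix \ref{app:play} collects the facts we need about the play operator.

\section{Rates of convergence for stochastic integrals and equations}\label{sec:main}

\subsection{Conditions on the integrators}

All filtrations satisfy the usual conditions, all integrators start at $0$, and $|\cdot|$ is the maximum norm.

\begin{defi}[Bounded characteristics]
We write $X\in\cS(R)$ if $X$ is a semimartingale, on any filtered probability space, with $|\Delta X|\le R$ and with canonical decomposition $X=M+A$ such that the predictable process
\[
V_t=\sum_{j=1}^d\bigl(\langle M^j\rangle_t+\mathrm{TV}_{[0,t]}(A^j)\bigr)
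\]
satisfies $V_1\le R$.
\end{defi}

Nothing is assumed about how $V$ distributes its mass over time. The classes $\cS(R)$ are a localised form of the following condition from \cite{SW}.

\begin{defi}[Good decompositions]
A sequence $(X^n)$ has \emph{good decompositions} if $X^n=M^n+A^n$, where the total variations of the $A^n$ are tight and the $M^n$ are local martingales with $\limsup_n\E^n|\Delta M^n_{1\wedge\tau^n_c}|<\infty$ for all $c>0$. Here $\tau_c^n=\inf\{t:|M^n|^*_t\ge c\}$.
\end{defi}

When $(|X^n|^*)$ is tight, this is equivalent to P-UT \cite[Appendix C]{SW}.

\subsection{H\"older continuity on Skorokhod space}

Our main result compares individual paths of two integrators, which may be defined on different spaces.

\begin{theorem}[H\"older continuity of the It\^o map]\label{thm:main}
Let $\sigma$ be bounded and Lipschitz, and let $0<\gamma<1/2$ and $R>0$. To every $X\in\cS(R)$ one can attach a random variable $K_X\in[1,\infty]$ such that the following hold.
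\begin{enumerate}[(i)]
\item For every $m\ge1$ we have $\E[K_X^m]\le C$, where $C$ depends only on $m,\gamma,R,\sigma$ and $y$.
\item For all $X,X'\in\cS(R)$, all outcomes $\omega,\omega'$ at which $K_X$ and $K_{X'}$ are finite, and all time changes $\lambda$,
\begin{equation}\label{eq:main}
|Y(\omega)-Y'(\omega')\circ\lambda|^*\le\bigl(K_X(\omega)+K_{X'}(\omega')\bigr)\bigl(|X(\omega)-X'(\omega')\circ\lambda|^*\bigr)^\gamma .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the paths $X(\omega)$ with $K_X(\omega)\le L$, taken over all $X\in\cS(R)$, form a single set on which the It\^o map is well defined and $\gamma$-H\"older. Every $X\in\cS(R)$ lies in this set outside an event of probability $O(L^{-m})$. Since \eqref{eq:main} holds for all pairs of outcomes, it can be integrated against any coupling.

\begin{cor}[H\"older continuity in law]\label{cor:law}
In the setting of Theorem \ref{thm:main}, the estimate \eqref{eq:question} holds for all $X,X'\in\cS(R)$, with $C=C(\gamma,R,\sigma,y)$. If $X$ and $X'$ are defined on one probability space, each with its own filtration, then for every $m\ge1$,
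\[
\bigl\||Y-Y'|^*\bigr\|_{L^m}\le C_m\bigl\||X-X'|^*\bigr\|_{L^m}^\gamma .
\]
\end{cor}

\subsection{Rates under good decompositions}

After localisation, the bounds on $\sigma$ and on the characteristics can be dropped.

\begin{theorem}[Quantitative stability]\label{thm:GD}
Let $\sigma$ be Lipschitz. Let $(X^n)$ have good decompositions, with $(|X^n|^*)$ tight, and let $\mathsf d$ be either $\dJ$ or the uniform metric. For all $0<\gamma<1/2$ and $\eta>0$ there are $L<\infty$ and events $\Omega^n_\eta$ with $\Pro^n(\Omega^n_\eta)\ge1-\eta$ such that
\begin{equation}\label{eq:GD}
\mathsf d\bigl((X^n,Y^n)(\omega),(X^k,Y^k)(\omega')\bigr)\wedge1\le L\bigl(\mathsf d(X^n(\omega),X^k(\omega'))\wedge1\bigr)^\gamma
\end{equation}
for all $n,k$, all $\omega\in\Omega^n_\eta$ and all $\omega'\in\Omega^k_\eta$. Moreover,
\begin{equation}\label{eq:GDlaw}
\cW\bigl((X^n,Y^n),(X^k,Y^k)\bigr)\le L\,\cW(X^n,X^k)^\gamma+2\eta .
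\end{equation}
\end{theorem}

Adding the limit to the sequence, we recover the qualitative theorem for Lipschitz coefficients from \eqref{eq:GDlaw}. Interlacing two such sequences, coupled in any way, we see from \eqref{eq:GD} that for $\varepsilon_n\to0$,
\begin{equation}\label{eq:rate}
\mathsf d(X^n,X'^n)=O_\Pro(\varepsilon_n)\quad\Longrightarrow\quad\mathsf d\bigl((X^n,Y^n),(X'^n,Y'^n)\bigr)=O_\Pro(\varepsilon_n^\gamma).
\end{equation}

\begin{remark}[Stochastic integrals]
If $H$ is a semimartingale with $H_0=0$ and $f$ is Lipschitz, then $(H,\int_0^\bullet f(H_{s-})\dd X_s)$ solves an equation of the form \eqref{eq:sde} driven by $(H,X)$. So \eqref{eq:rate} applies to stochastic integrals whenever the pairs $(H^n,X^n)$ have good decompositions and converge together in $J_1$. It applies in particular to iterated integrals and quadratic covariations. Lipschitz drifts and time dependence are covered by adding $t$ as a coordinate of $X$.
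\end{remark}

\begin{remark}[The $M_1$ topology]
One cannot replace $J_1$ by $M_1$. The paths $\frac12\ind_{[1/2-1/n,1]}+\frac12\ind_{[1/2,1]}$ converge in $M_1$ to $\ind_{[1/2,1]}$. For $\sigma(u)=u$ and $y=1$, their solutions end at $9/4$, while that of the limit ends at $2$.
\end{remark}

\section{Optimality of the exponent}\label{sec:sharp}

The loss of a square root already occurs for continuous martingales in dimension one. Let $\psi(u)=(-2)\vee(u\wedge2)$, and consider the equation with bounded Lipschitz coefficient whose solution is $Y=(X,\int_0^\bullet\psi(X_s)\dd X_s)$.

\begin{prop}[Brownian motion with random volatility]\label{prop:sharp}
Let $X$ be a Brownian motion. For $0<\eta\le1/2$, let $X^\eta=\sqrt{1+\eta\xi}\,B$, where $B$ is a Brownian motion and $\xi$ is an independent fair sign known at time $0$. Then $X,X^\eta\in\cS(2)$, and there are $c,C>0$ such that
\[
\cW(X,X^\eta)\le C\eta^2\bigl(\log\tfrac1\eta\bigr)^{3/2}\qquad\text{and}\qquad\cW(Y,Y^\eta)\ge c\,\eta .
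\]
In particular, \eqref{eq:question} fails for every $\gamma>1/2$.
\end{prop}

The integral reveals the quadratic variation, which is hard to read off from a slightly perturbed path. The same effect slows down the estimation of volatility from noisy data in the work of Gloter \& Jacod \cite{GJ}. We do not know whether \eqref{eq:question} holds at the endpoint $\gamma=1/2$.

\section{An application to continuous-time random walks}\label{sec:ctrw}

We illustrate \eqref{eq:rate} with a subdiffusive model of the kind considered in \cite[Sect.~5]{SW}. Let $(\theta_k)$ be i.i.d.\ vectors whose coordinates are independent and centred, with unit variance and a finite exponential moment. Let $D$ be an independent $\beta$-stable subordinator, $0<\beta<1$, and let $N$ be the renewal process with waiting times distributed as $D_1$. The walks
\[
X^n_t=n^{-\beta/2}\sum_{k\le N(nt)}\theta_k
\]
converge to $B\circ D^{-1}$, where $B$ is an independent Brownian motion and $D^{-1}$ is the right-continuous inverse of $D$.

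\begin{prop}[A rate for time-fractional diffusion limits]
Let $\sigma$ be Lipschitz. One can couple $X^n$ with a copy $X'^n$ of $B\circ D^{-1}$ so that $|Y^n-Y'^n|^*=O_\Pro(n^{-a})$ for every $a<\beta/4$.
\end{prop}

\begin{proof}
Put $m=n^\beta$ and realise the $k$-th renewal time as $nD_{k/m}$. Then $|N(nt)-mD^{-1}_t|\le1$. By \cite{KMT}, the partial sums $S_k$ of the $\theta_k$ can be coupled with a Brownian motion $W$, independently of $D$, so that $\max_{k\le K}|S_k-W_k|=O(\log K)$ almost surely. With $X'^n_t=m^{-1/2}W(mD^{-1}_t)$, we get $|X^n-X'^n|^*=O_\Pro(m^{-1/2}\log m)$. In its own filtration, enlarged by $D$ at time $0$, each process is a martingale whose second moment is bounded uniformly in $n$. Both sequences therefore have good decompositions, and \eqref{eq:rate} applies.
\end{proof}

The only input is the coupling of the integrators, and any other strong approximation could be used in the same way. We do not claim that $\beta/4$ is optimal for this particular model.

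\section{Proofs of the results from Section \ref{sec:main}}\label{sec:proofs}

Until Section \ref{sec:cor}, $\sigma$ is bounded and Lipschitz. We write $\lesssim$ for an inequality up to a constant that may depend on $\gamma,R,\sigma,y$, the dimensions and the order of a moment. It never depends on the paths or on the scale parameter $\rho$ introduced below.

\subsection{Moment estimates}

\begin{lem}\label{lem:mom}
Let $X\in\cS(R)$ and $m\ge2$.
\begin{enumerate}[(a)]
\item If $G^1,G^2,\dots$ are predictable with $\sum_l|G^l|\le1$, then $|\int_0^\bullet G^1\dd X|^*$ and $\sum_l|\int_0^1G^l\dd X|^2$ have $L^m$ norms $\lesssim1$.
\item Let $Z=Z^0+\int_0^\bullet G\dd X$, with $Z^0$ adapted and c\`adl\`ag and $G$ predictable. If $|G_t|\lesssim|Z|^*_{t-}$, then $\||Z|^*\|_{L^m}\lesssim\||Z^0|^*\|_{L^m}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Burkholder--Rosenthal inequality, the bound $|\Delta M|\le2R$ and Jensen's inequality give
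\begin{equation}\label{eq:bdg}
\E\Bigl[\Bigl(\Bigl|\int_0^\bullet G\dd X\Bigr|^*\Bigr)^m\Bigr]\lesssim\E\int_0^1|G_t|^m\dd V_t .
\end{equation}
For (a), apply this to $G^1$, and to finite sums $\sum_l\pm G^l$ with independent random signs. Khintchine's inequality then bounds the sum of squares.

For (b), we may assume that $|Z^0|^*\in L^m$ and, by stopping, that $|Z|^*\in L^m$. The times $\vartheta_u=\inf\{t:V_t\ge u\}$ are predictable, and $\vartheta_{R+1}=\infty$. Let $g(u)=\E[(|Z|^*_{\vartheta_u-})^m]$. Applying \eqref{eq:bdg} to $G\ind_{[0,\vartheta_u)}$ and changing variables gives $g(u)\lesssim\E[(|Z^0|^*)^m]+\int_0^ug(v)\dd v$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Oscillations and markers}

Fix a c\`adl\`ag path $x$ with $x_0=x_{0-}=0$. For an interval $I$, let $\osc(I)$ be the diameter of $\{x_t,x_{t-}:t\in I\}$, with $\osc(\emptyset)=0$. This is subadditive over adjacent intervals. For $s\le t$, set
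\[
c(s,t)=c(t,s)=\osc((s,t]).
\]
This is the diameter of $x([s,t])$. So $c$ is a pseudometric on $[0,1]$, and it increases when the interval is enlarged. Both $\osc$ and $c$ always refer to $x$.

The \emph{Lebesgue partition} $\Gamma_r$ consists of $g_0=0$ and $g_{i+1}=\inf\{t>g_i:|x_t-x_{g_i}|\ge r\}\wedge1$. Its open cells have oscillation at most $2r$, and all its increments except possibly the last have size at least $r$. Its points can be counted by an elementary integral.

\begin{lem}[Counting oscillations]\label{lem:count}
Suppose $\osc((s,e))\le O$. Let $g$ be the first point of $\Gamma_r$ after $s$, and let $g(u)$ be the last point strictly before $u$. Put $h_u=(x_g-x_{g(u)})\ind_{\{g<u\le e\}}$. Then $|h|\le O$ and
\[
r^2\,\#\bigl(\Gamma_r\cap(s,e)\bigr)\le r^2+3d\,O\,(O+|\Delta x_e|)+2\int_0^1h\cdot\mathrm{d}x .
\]
\end{lem}

\begin{proof}
If $\Gamma_r$ misses $(s,e)$, then $h=0$. Otherwise let $g'$ be its last point there. In the Euclidean norm, the squared increments of $x$ along $\Gamma_r\cap[g,g']$ sum to $|x_{g'}-x_g|_2^2+2\int_g^{g'}h\cdot\mathrm{d}x$, and each is at least $r^2$. Finally, $|\int_{g'}^eh\cdot\mathrm{d}x|\le d\,O(O+|\Delta x_e|)$.
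\end{proof}

Let $w^j$ be the output of the play operator of width $r$ applied to the coordinate $x^j$ (Appendix \ref{app:play}), and let $U$ be uniform on $[0,1]$. Define $\Pi^j$ as the set of times $t$ at which the segment from $w^j_{t-}$ to $w^j_t$ meets the grid $r(\mathbb Z+U)$. The points of $\Pi=\bigcup_j\Pi^j$ are the \emph{markers} of $x$ at scale $r$. Probability and expectation over the random shifts are written $\PU$ and $\EU$.

\begin{lem}[Properties of markers]\label{lem:markers}
Let $x'$ be a second path starting at $0$, with $|x-x'|^*\le\varepsilon$. Let $\Pi'^j$ and $\Pi'$ be its markers for the same $r$ and $U$. Let $I$ be an interval.
\begin{enumerate}[(M1)]
\item If $\Pi$ or $\Pi'$ misses $I$, then $\osc(I)\le3r+2\varepsilon$.
\item Almost surely, every interval with oscillation less than $r-2\varepsilon$ contains at most one point of each $\Pi^j$ and of each $\Pi'^j$.
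\item $\PU(\Pi\text{ meets }I)\le d\,\osc(I)/r$.
\item The probability that exactly one of $\Pi^j,\Pi'^j$ meets $I$ is at most $2\varepsilon/r$. For $\Pi,\Pi'$ it is at most $2d\varepsilon/r$.
\end{enumerate}
\end{lem}

\begin{proof}
The union $W$ of the segments from $w^j_{t-}$ to $w^j_t$ over $t\in I$ is an interval, and $\Pi^j$ meets $I$ exactly when the grid meets $W$. By Lemma \ref{lem:play}, the length of $W$ is at most the oscillation of $x^j$ on $I$, and at least this oscillation minus $2r$. This gives (M1) and (M3). The endpoints of $W$ move by at most $\varepsilon$ when $x$ is replaced by $x'$, which gives (M4).

On an interval as in (M2), $w^j$ is monotone and $W$ contains at most one grid point. Two markers would then force $w^j$ to equal that grid point on a non-degenerate interval. This happens for only countably many values of $U$. The same argument applies to $x'$.
\end{proof}

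\subsection{A stable random partition}

Fix an integer $q\ge14$ with $(q-13)/(2q)\ge\gamma$. For $\rho\in\{2^5,2^6,\dots\}$, set
\[
\delta_k=\rho^{-q-k}\quad(0\le k\le q),\qquad\delta=\delta_0,\qquad\varepsilon=\delta_q/8=\delta^2/8 .
\]
Let $U_0,\dots,U_q$ be independent uniform variables, and let $\Pi_k$ be the markers of $x$ at scale $\delta_k$ with shift $U_k$. By (M2), these sets are almost surely finite. Let $T_k(s)$ be the first point of $\Pi_k\cup\{1\}$ in $[s,1]$, and define
\[
\pi=\{0,1\}\cup(T_q\circ\dots\circ T_1)(\Pi_0).
\]
The construction commutes with time changes. If $x$ is the path of an adapted process, the points of $\pi$ are stopping times for the filtration enlarged at time $0$ by the independent variables $U_k$.

Now let $x'_0=0$ and $|x-x'|^*\le\varepsilon$, and define $\Pi'_k,T'_k,\pi'$ from $x'$ with the same shifts. Suppose $v$ is obtained from $s$ by applying, for $i=k,\dots,q$ in turn, either $T_i$ or $T_i'$. Then (M1) gives
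\begin{equation}\label{eq:chain}
\osc([s,v))\le\sum_{i\ge k}(3\delta_i+2\varepsilon)\le4\delta_k .
\end{equation}
Let $(t,t^+)$ be an open cell of $\pi$, and let $s$ be the first point of $\Pi_0\cup\{1\}$ after $t$. The image of $s$ in $\pi$ is at least $t^+$, so $\osc((t,t^+))\le3\delta+2\varepsilon+4\delta_1$. The same holds for $\pi'$. Hence
\begin{equation}\label{eq:gaps}
\text{every open cell of $\pi$ or of $\pi'$ has oscillation at most }4\delta .
\end{equation}

For $s\in\pi\cup\pi'$, let $D(s)$ be the $c$-distance from $s$ to the other partition, which is zero if $s$ belongs to both. By \eqref{eq:gaps}, $D(s)\le4\delta$. With $\pi=\{t_0<t_1<\dots\}$, define the \emph{discrepancy}
\begin{equation}\label{eq:D}
\cD=\sum_i\bigl(\delta+c(t_i,t_{i+1})\bigr)\sum_{s\in(\pi\cup\pi')\cap[t_i,t_{i+1}]}\bigl(\varepsilon+D(s)\bigr).
\end{equation}
The next result is the core of the proof. Its bound does not involve $x'$, so $x'$ may depend on the whole of $x$.

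\begin{prop}[Stability of the partition]\label{prop:partition}
There is a functional $\Xi(x)\ge1+|x|^*$ such that, for every $x'$ as above,
\[
\EU[\cD]\lesssim\rho^3\delta\,\Xi(x)\qquad\text{and}\qquad\#\pi+\#\pi'\lesssim\delta^{-2}\,\Xi(x)\quad\PU\text{-a.s.}
\]
For $X\in\cS(R)$ and every $m\ge1$, we have $\E[\Xi(X)^m]\lesssim1$.
\end{prop}

\begin{proof}
\emph{Step 1: pairing the points.} Call the points of $\Gamma_{\delta/4}\cap[0,1)$ \emph{anchors}. For an anchor $a$, let $a^+$ and $a^{++}$ be the next two points of $\Gamma_{\delta/4}$, taken to be $1$ if they do not exist. A \emph{particle} with anchor $a$ is a pair $\iota=(I,j)$, where $1\le j\le d$ and $I$ is either $\{a\}$ or $(a,a^+)$.

Fix a particle. By (M2), $I$ contains at most one point $\tau_0$ of $\Pi_0^j$ and at most one point $\hat\tau_0$ of $\Pi_0'^j$. A missing point is given the value $\infty$, which all the maps $T_k,T_k'$ leave fixed. Define
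\[
\tau_k=T_k(\tau_{k-1}),\qquad\hat\tau_k=T_k'(\tau_{k-1})\qquad(1\le k\le q),
\]
and let $S_k=T_q'\circ\dots\circ T_{k+1}'$, with $S_q=\mathrm{Id}$. Every point of $\pi\setminus\{0,1\}$ equals $\tau_q$ for some particle, and every point of $\pi'\setminus\{0,1\}$ equals $S_0\hat\tau_0$ for some particle. Since $S_k\hat\tau_k=S_{k-1}\tau_{k-1}$, the triangle inequality bounds $D$ at either of these points by
\begin{equation}\label{eq:cost}
C_\iota=4\delta\,\ind_{\{\text{exactly one of }\tau_0,\hat\tau_0\text{ is finite}\}}+\sum_{k=0}^qc(S_k\tau_k,S_k\hat\tau_k),
\end{equation}
where terms with an infinite argument are omitted. By (M4), the first term has mean at most $8\varepsilon$.

\emph{Step 2: how far a particle can move.} Define
\[
\cR_0=\{u\in(a,a^{++}]:\osc((a,u))\le\delta\},\qquad\cR_k=\{u\in(\tau_{k-1},1]:\osc([\tau_{k-1},u))\le4\delta_k\}
\]
for $1\le k\le q$. The set $\cR_k$ depends only on $x$ and $U_0,\dots,U_{k-1}$. It has the form $(s_k,e_k]$, where $s_0=a$ and $s_k=\tau_{k-1}$, and where we put $e_k=s_k$ if it is empty. Also $\osc((s_k,e_k))\le4\delta_k$.

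If $s\in I$, $u>s$ and $\osc([s,u))\le4\delta_1$, then $u\in\cR_0$. Indeed, $\osc((a,u))\le\delta/2+4\delta_1\le\delta$, and $u>a^{++}$ would force $\osc([s,u))\ge\delta/4>4\delta_1$. Together with (M1) and \eqref{eq:chain}, this shows that
\[
\cR_0\supseteq\cR_1\supseteq\dots\supseteq\cR_q,
\]
and that $\tau_k,\hat\tau_k,S_k\tau_k,S_k\hat\tau_k$ lie in $[s_k,e_k]$ whenever they are finite.

Fix a time $u$ and $k\ge1$. If $u\in\cR_k$, then $\tau_{k-1}$ is a point of $\Pi_{k-1}$ in the interval $\{s<u:\osc([s,u))\le4\delta_k\}$, whose oscillation is at most $4\delta_k$. So (M3) gives
\begin{equation}\label{eq:density}
\PU(u\in\cR_k\mid U_0,\dots,U_{k-2})\le\frac{4d}\rho\,\ind_{\cR_{k-1}}(u),\qquad\text{and hence}\qquad\PU(u\in\cR_k)\lesssim\frac{\delta_k}\delta\,\ind_{\cR_0}(u).
\end{equation}
Let $J_k=|\Delta x_{e_k}|$, or $J_k=0$ if $\cR_k$ is empty. If $\cR_k$ is non-empty, then either $e_k<e_{k-1}$, so that $J_k\le4\delta_{k-1}$, or $e_k=e_{k-1}$, so that $J_k=J_{k-1}$ and $e_{k-1}\in\cR_k$. By \eqref{eq:density}, $\EU J_k\le4\delta_{k-1}+(4d/\rho)\,\EU J_{k-1}$. Iterating at most $q$ times,
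\begin{equation}\label{eq:jump}
\EU J_k/\delta_k\lesssim\rho+J_0/\delta .
\end{equation}

\emph{Step 3: the cost of one level.} Fix $k$ and condition on all shifts except $U_k$. This fixes $\cR_k$, $S_k$ and $\Pi'_{k+1}$. Let $H\subseteq[0,1)$ be an initial interval. For $k\ge1$, we have $\tau_k\in H$ exactly when $\Pi_k$ meets $H\cap[\tau_{k-1},1]$. For $k=0$, we have $\tau_0\in H$ exactly when $\Pi_0^j$ meets $H\cap I$. The same holds for $\hat\tau_k$ with the markers of $x'$. By (M4),
\begin{equation}\label{eq:sep}
\PU\bigl(\text{exactly one of }\tau_k,\hat\tau_k\text{ lies in }H\bigm|U_i,\ i\ne k\bigr)\le2d\varepsilon/\delta_k .
\end{equation}
When both points are finite, Step 2 gives
\[
c(S_k\tau_k,S_k\hat\tau_k)\le4\delta_k\,\ind_{\{S_k\tau_k\ne S_k\hat\tau_k\}}+J_k\,\ind_{\{\text{exactly one of }S_k\tau_k,\,S_k\hat\tau_k\text{ is less than }e_k\}} .
\]
Since $S_k$ is non-decreasing and $S_k(u)\ge u$, the second event is covered by \eqref{eq:sep} with $H=\{u:S_k(u)<e_k\}$. For $k=q$, the first term is at most $32\varepsilon$. For $k<q$, the first event requires a point $v\in\Pi'_{k+1}\cap[s_k,e_k)$ such that exactly one of $\tau_k,\hat\tau_k$ lies in $[0,v]$. By (M2), the number of points of $\Pi'_{k+1}\cap[s_k,e_k)$ is $\lesssim1+N_k$, where
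\[
N_k=\#\bigl(\Gamma_{\delta_{k+1}/4}\cap(s_k,e_k)\bigr).
\]
Applying \eqref{eq:sep} to each of them, and putting $N_q=0$, we obtain
\begin{equation}\label{eq:level}
\EU\,c(S_k\tau_k,S_k\hat\tau_k)\lesssim\varepsilon\,\EU\bigl[1+N_k+J_k/\delta_k\bigr].
\end{equation}

\emph{Step 4: averaging over the shifts.} For $k<q$, Lemma \ref{lem:count} provides a step function $f^{\iota,k}$ with $|f^{\iota,k}|\lesssim\ind_{\cR_k}$ and
\[
N_k\le\rho^2\Bigl(C\bigl(1+J_k/\delta_k\bigr)+\delta_k^{-1}\int_0^1f^{\iota,k}\cdot\mathrm{d}x\Bigr).
\]
Set $f^\iota=\sum_{k<q}(\delta/\delta_k)f^{\iota,k}$, and write $J^\iota$ and $\cR^\iota$ for $J_0$ and $\cR_0$. Then \eqref{eq:cost}, \eqref{eq:jump} and \eqref{eq:level} give
\begin{equation}\label{eq:particle}
\EU C_\iota\lesssim\frac{\varepsilon\rho^2}\delta\Bigl(C(\rho\delta+J^\iota)+\EU\int_0^1f^\iota\cdot\mathrm{d}x\Bigr).
\end{equation}
Although $f^\iota$ can be large, \eqref{eq:density} shows that its average is bounded:
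\begin{equation}\label{eq:avg}
|\EU f^\iota_u|\lesssim\ind_{\cR^\iota}(u).
\end{equation}
Note also that each $u$ lies in $\cR^\iota$ for at most $4d$ particles.

\emph{Step 5: summing over particles.} Write $\Gamma_{5\delta}=\{b_0<b_1<\dots\}$, with $b_l=1$ beyond the last point. For $b_l<1$, let $\mathcal I_l$ be the set of particles with anchor in $[b_l,b_{l+1})$, and put
\[
\Omega_l=\delta+\osc([b_l,b_{l+4}]),\qquad\xi_l=\sum_{\iota\in\mathcal I_l}\EU\int_0^1f^\iota\cdot\mathrm{d}x .
\]
Lemma \ref{lem:count}, applied to $\Gamma_{\delta/4}$ on $(b_l,b_{l+1}]$, gives
\begin{equation}\label{eq:number}
\delta\,\#\mathcal I_l\lesssim\Omega_l+|\zeta_l|,\qquad\text{where}\quad\zeta_l=\int_0^1h^l\cdot\mathrm{d}x\quad\text{and}\quad|h^l|\le10\cdot\ind_{(b_l,b_{l+1}]} .
\end{equation}
An interval of oscillation at most $4\delta$ contains at most one point of $\Gamma_{5\delta}\setminus\{1\}$. Hence $\cR^\iota\subseteq(b_l,b_{l+2}]$ for $\iota\in\mathcal I_l$. Jumps outside $\Gamma_{5\delta}$ have size at most $10\delta$, and each of $b_{l+1},b_{l+2}$ is the endpoint of $\cR^\iota$ for at most $4d$ particles. So $\sum_{\iota\in\mathcal I_l}J^\iota\lesssim\delta\,\#\mathcal I_l+\Omega_l$. Summing \eqref{eq:particle}, we find
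\begin{equation}\label{eq:block}
\sum_{\iota\in\mathcal I_l}(\varepsilon+\EU C_\iota)\lesssim\frac{\varepsilon\rho^3}\delta\bigl(\Omega_l+|\xi_l|+|\zeta_l|\bigr).
\end{equation}

Next, let $s\in[t_i,t_{i+1}]$ be a point of $\pi\cup\pi'$ produced by a particle in $\mathcal I_l$ with anchor $a$. Each of $(a,s)$, $\{s\}$ and $(s,t_{i+1})$ contains at most one point of $\Gamma_{5\delta}$, by Step 2 and \eqref{eq:gaps}. Thus $t_{i+1}\in[b_l,b_{l+4}]$, and
\[
\delta+c(t_i,t_{i+1})\le5\delta+|\Delta x_{t_{i+1}}|\lesssim\Omega_l .
\]
Each point appears in at most two cells in \eqref{eq:D}, and the points $0,1$ contribute $\lesssim\varepsilon(1+|x|^*)$. Define
\[
\Xi(x)=1+|x|^*+\sum_{l:\,b_l<1}\bigl(\Omega_l^2+\xi_l^2+\zeta_l^2\bigr).
\]
Multiplying \eqref{eq:block} by $\Omega_l$ and summing gives $\EU\cD\lesssim(\varepsilon/\delta)\rho^3\,\Xi\le\delta\rho^3\,\Xi$. Since $\Omega_l\ge\delta$, the bound \eqref{eq:number} shows that there are $\lesssim\delta^{-2}\Xi$ particles, which bounds $\#\pi+\#\pi'$.

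\emph{Step 6: moments.} Let $x$ be the path of $X\in\cS(R)$. The points of the Lebesgue partitions and the $\tau_k$ are stopping times for the enlarged filtration, and the indicators of the $\cR_k$ are adapted and left-continuous. So $h^l$ and $\sum_{\iota\in\mathcal I_l}f^\iota$ are bounded and predictable. They are built from $x$ and the shifts alone.

By the stochastic Fubini theorem \cite[Ch.~IV, Thm.~64]{Pro}, $\xi_l=\int_0^1G^l\cdot\mathrm{d}X$ almost surely, where $G^l=\EU\sum_{\iota\in\mathcal I_l}f^\iota$. By \eqref{eq:avg}, $\sum_l|G^l|\lesssim1$, and clearly $\sum_l|h^l|\le10$. Finally,
\[
\sum_{l:\,b_l<1}\Omega_l^2\lesssim1+\sum_l|X_{b_{l+1}}-X_{b_l}|^2,
\]
because the open cells of $\Gamma_{5\delta}$ have oscillation at most $10\delta$ and all but one of its increments are at least $5\delta$. Lemma \ref{lem:mom}(a) now bounds every moment of $\Xi(X)$.
\end{proof}

\subsection{Comparison of Euler schemes}

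For $z\in\R^p$ and $t\ge t_i$, let $\varphi_{i,t}(z)$ be the Euler scheme for $x$ along $\pi$, started from $z$ at time $t_i$. That is, $\varphi_{i,t_i}(z)=z$ and
\[
\varphi_{i,t}(z)=\varphi_{i,t_j}(z)+\sigma(\varphi_{i,t_j}(z))(x_t-x_{t_j})\qquad\text{for }j\ge i\text{ and }t\in[t_j,t_{j+1}].
\]
Put $\cE_t=\varphi_{0,t}(y)$, and let $\cE'$ be the corresponding scheme for $x'$ along $\pi'$. With $\kappa=1/q$, let $\Lambda\in[1,\infty]$ be the smallest constant for which
\begin{equation}\label{eq:flow}
|\varphi_{i,t}(z)-\varphi_{i,t}(z')|\le\Lambda\,(1+i)^\kappa(1+|z|+|z'|)^{2\kappa}|z-z'|^{1-\kappa}\qquad\text{for all }i,t,z,z'.
\end{equation}

\begin{lem}[The scheme for one integrator]\label{lem:euler}
If $x$ is the path of $X\in\cS(R)$, then for every $m\ge2$,
\[
\E\,\EU\bigl[(|Y-\cE|^*)^m\bigr]\lesssim\delta^m\qquad\text{and}\qquad\E\,\EU[\Lambda^m]\lesssim1 .
\]
\end{lem}

\begin{proof}
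We work in the enlarged filtration, where $X$ is still in $\cS(R)$. By \eqref{eq:gaps}, $\cE=y+\int_0^\bullet(\sigma(\cE_-)+G)\dd X$ for a predictable $G$ with $|G|\lesssim\delta$. Lemma \ref{lem:mom} gives the first claim.

Lemma \ref{lem:mom}(b) also bounds the $L^m$ norm of $\sup_{t\ge t_i}|\varphi_{i,t}(z)-\varphi_{i,t}(z')|$ by $C|z-z'|$, uniformly in $i$. Here we take $t_i=1$ beyond the last point of $\pi$. For $v\in\mathbb Z^p$, let $\Lambda_{i,v}$ be the $(1-\kappa)$-H\"older constant of $\varphi_{i,t}$ on the cube $v+[0,1]^p$, maximised over $t$. Kolmogorov's criterion bounds its moments uniformly in $i$ and $v$. Summing $m$-th powers for large $m$ shows that
\[
\sup_{i,v}\ (1+i)^{-\kappa}(1+|v|)^{-\kappa}\Lambda_{i,v}
\]
has bounded moments of every order. To obtain \eqref{eq:flow}, cut the segment from $z$ to $z'$ into $\lesssim1+|z-z'|$ pieces, each lying in one cube, and use H\"older's inequality.
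\end{proof}

The next lemma is deterministic. It turns $\cE'$ into an approximate orbit of the scheme for $x$.

\begin{lem}[Two schemes]\label{lem:compare}
With $\Theta=(\#\pi+\#\pi')(1+|x|^*)$, we have
\[
|\cE-\cE'|^*\lesssim\varepsilon+\Lambda\,\Theta^{4\kappa}\,\cD^{1-\kappa}.
\]
\end{lem}

\begin{proof}
Fix $t$. Intersect both partitions with $[0,t]$ and add the point $t$ to each. This changes neither scheme on $[0,t]$, preserves \eqref{eq:gaps}, and does not increase $\cD$. We write $0=t_0<\dots<t_N=t$ for the resulting partition $\pi$.

Let $t_i'=t_i$ if $t_i\in\pi'$. Otherwise let $t'_i$ be the $c$-nearer of the two neighbours of $t_i$ in $\pi'$, choosing the left one in case of a tie. Then $c(t_i,t_i')=D(t_i)$, and the $t'_i$ are non-decreasing. Put
\[
z_i=x'_{t_i'}-x_{t_i},\qquad\sigma_i=\sigma(\cE'_{t_i'}),\qquad Z_i=\cE'_{t_i'}-\sigma_iz_i .
\]
We have $|z_i|\le\varepsilon+D(t_i)\le5\delta$, as well as $Z_0=y$ and $|Z_N-\cE'_t|\lesssim\varepsilon$. Summation by parts gives
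\[
\cE'_{t'_{i+1}}-\cE'_{t_i'}=\sigma_i(x'_{t'_{i+1}}-x'_{t'_i})+B_i,\qquad B_i=\sum_{s\in\pi'\cap(t_i',t'_{i+1})}\bigl(\sigma(\cE'_s)-\sigma(\cE'_{s^-})\bigr)(x'_{t'_{i+1}}-x'_s),
\]
where $s^-$ is the predecessor of $s$ in $\pi'$. The one-step error $r_i=Z_{i+1}-\varphi_{i,t_{i+1}}(Z_i)$ is therefore
\begin{equation}\label{eq:defect}
r_i=B_i+(\sigma_i-\sigma_{i+1})z_{i+1}+\bigl(\sigma_i-\sigma(Z_i)\bigr)(x_{t_{i+1}}-x_{t_i}).
\end{equation}

Let $O_i=\delta+c(t_i,t_{i+1})$, so that $c(t_i',t'_{i+1})\lesssim O_i$. Every $s$ appearing in $B_i$ lies in $(t_i,t_{i+1})$, and its summand is
\[
\lesssim\bigl(\varepsilon+c(s^-,s)\bigr)\bigl(\varepsilon+c(s,t'_{i+1})\bigr).
\]
Both factors are $\lesssim O_i$. If $D(s)=c(t_i,s)$, then $c(t_i,t_i')\le D(s)$, and so $c(s^-,s)\le c(t_i',s)\le2D(s)$. Otherwise $D(s)=c(s,t_{i+1})$, and in the same way $c(s,t'_{i+1})\le2D(s)$. In both cases the summand is $\lesssim O_i(\varepsilon+D(s))$. The last two terms of \eqref{eq:defect} are $\lesssim|B_i|+O_i(|z_i|+|z_{i+1}|)$. Hence $\sum_i|r_i|\lesssim\cD$.

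It remains to telescope along the flow:
\[
Z_N-\cE_t=\sum_{i<N}\Bigl(\varphi_{i+1,t}(Z_{i+1})-\varphi_{i+1,t}(Z_{i+1}-r_i)\Bigr).
\]
Since $\sigma$ is bounded, all the arguments have size $\lesssim\Theta$. Also $1+N\le\Theta$. Now apply \eqref{eq:flow} and the inequality $\sum_i|r_i|^{1-\kappa}\le N^\kappa(\sum_i|r_i|)^{1-\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $X\in\cS(R)$ and each $\rho$, define
\[
K_{X,\rho}=\Xi(X)^2\bigl(\EU\Lambda^q\bigr)^{1/q}+\delta^{-1}\,\EU|Y-\cE|^* .
\]
By Proposition \ref{prop:partition} and Lemma \ref{lem:euler}, the moments of $K_{X,\rho}$ are bounded uniformly in $\rho$ and $X$. So (i) holds for
\[
K_X=C_0\Bigl(1+|Y|^*+\sum_{\rho\in\{2^5,2^6,\dots\}}\rho^{-1}K_{X,\rho}\Bigr),
\]
where the constant $C_0\ge1$ is still to be chosen.

Let $x=X(\omega)$ and $x'=X'(\omega')\circ\lambda$, and suppose that $|x-x'|^*\le\varepsilon=\rho^{-2q}/8$. Recall that $\delta^{-\kappa}=\rho$ and $q\ge14$. Proposition \ref{prop:partition} gives
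\[
\Theta^{4\kappa}\lesssim\rho^8\,\Xi(x)\qquad\text{and}\qquad(\EU\cD)^{1-\kappa}\lesssim\delta\rho^4\,\Xi(x).
\]
By Lemma \ref{lem:compare} and H\"older's inequality,
\[
\EU|\cE-\cE'|^*\lesssim\delta\rho^{12}\,\Xi(x)^2\bigl(\EU\Lambda^q\bigr)^{1/q}.
\]
The construction commutes with time changes, so $\cE'$ is the scheme for $X'(\omega')$ composed with $\lambda$. Hence $\EU|Y'(\omega')\circ\lambda-\cE'|^*\le\delta K_{X',\rho}(\omega')$. The triangle inequality now yields
\[
|Y(\omega)-Y'(\omega')\circ\lambda|^*\lesssim\delta\rho^{12}\bigl(K_{X,\rho}(\omega)+K_{X',\rho}(\omega')\bigr)\le C_0^{-1}\rho^{13-q}\bigl(K_X(\omega)+K_{X'}(\omega')\bigr).
\]

If $x=x'$, let $\rho\to\infty$. If $0<|x-x'|^*\le32^{-2q}/8$, take the largest admissible $\rho$. Then $|x-x'|^*>(2\rho)^{-2q}/8$, so $\rho^{13-q}\lesssim(|x-x'|^*)^\gamma$ by the choice of $q$. For larger values of $|x-x'|^*$, bound the left side of \eqref{eq:main} by $|Y(\omega)|^*+|Y'(\omega')|^*$. In each case \eqref{eq:main} follows once $C_0$ is large enough. \qed

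\subsection{Proofs of Corollary \ref{cor:law} and Theorem \ref{thm:GD}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:law}]
The $L^m$ bound follows from \eqref{eq:main} with $\lambda=\mathrm{Id}$ and H\"older's inequality. Since $K_X\ge1$, taking the infimum over $\lambda$ in \eqref{eq:main} gives
\begin{equation}\label{eq:J1}
\dJ\bigl((X,Y),(X',Y')\bigr)\wedge1\le(K_X+K_{X'})\bigl(\dJ(X,X')\wedge1\bigr)^\gamma
\end{equation}
for all pairs of outcomes with finite $K_X$ and $K_{X'}$. This is a closed condition on the triples $(X,Y,K_X)$ and $(X',Y',K_{X'})$, so it holds on the product of the supports of their laws. Any coupling of $X$ and $X'$ extends to a coupling of these triples, by regular conditional distributions. Taking expectations, the Cauchy--Schwarz inequality and Jensen's inequality, with $2\gamma\le1$, give \eqref{eq:question}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GD}]
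The sequence is P-UT by \cite[Appendix C]{SW}. Choose $R_0$ with $\Pro^n(|\Delta X^n|^*>R_0)\le\eta/4$ for all $n$. Truncate the jumps of $X^n$ by a truncation function equal to the identity on the ball of radius $R_0$. By \cite[Thm.~VI.6.15]{JS}, P-UT implies that the variables $V^n_1$ of the truncated processes are tight. The jumps of $V^n$ are uniformly bounded. Stopping when $V^n$ reaches a sufficiently high level therefore gives $\tilde X^n\in\cS(R)$, for a fixed $R$, with $\tilde X^n=X^n$ outside an event of probability $\eta/2$. The corresponding solutions also agree outside this event.

By Lemma \ref{lem:mom}, the suprema of the solutions driven by $\tilde X^n$ are bounded in $L^2$. So we may change $\sigma$ outside a large ball into a bounded Lipschitz function, affecting these solutions only on events of probability $\eta/4$. Apply Theorem \ref{thm:main} to this coefficient, and choose $L$ with $\Pro^n(K_{\tilde X^n}>L/2)\le\eta/4$. Let $\Omega^n_\eta$ be the complement of all these exceptional events. Then \eqref{eq:GD} follows from \eqref{eq:main} and \eqref{eq:J1}.

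For $\mathsf d=\dJ$, the inequality \eqref{eq:GD} extends to the closures of the sets $(X^n,Y^n)(\Omega^n_\eta)$. Extending couplings as in the previous proof and applying Jensen's inequality, we obtain \eqref{eq:GDlaw}.
\end{proof}

\section{Proof of the result from Section \ref{sec:sharp}}\label{sec:proofsharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\emph{Step 1: the integrals are far apart.} For a path $v=(v^1,v^2)$, let
\[
F(v)=\bigl((2-|v^1|^*)^+\wedge1\bigr)\bigl(|\psi(v^1_1)^2-2v^2_1-1|\wedge1\bigr).
\]
This function is bounded and Lipschitz for $\dJ$. For either integrator, It\^o's formula shows that $\psi(Y^1_1)^2-2Y^2_1$ equals the terminal quadratic variation on the event $\{|Y^1|^*\le2\}$. So $F(Y)=0$, while $\E F(Y^\eta)\ge\eta\,\Pro(\sqrt2\,|B|^*\le1)$. This proves the lower bound.

\emph{Step 2: the entropy of the coarse scales.} Expand $X^\eta$ in the L\'evy--Ciesielski basis. Let $Z'_j$ be the vector of its normalised coefficients at level $j\ge0$, so that levels $0,\dots,j$ together have $2^j$ coordinates. Given $\xi$, all coefficients are independent centred Gaussians of variance $1+\eta\xi$. A path with coefficient vectors $z_j$ has supremum norm at most $C\sum_j2^{-j/2}|z_j|$.

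Choose $J$ with $2^J\le\eta^{-2}<2^{J+1}$, and let $N=2^j$ with $j\le J$. The density $\ell$ of $(Z'_0,\dots,Z'_j)$ with respect to the standard Gaussian measure $\mu$ satisfies
\[
\int\ell^2\dd\mu=\tfrac12(1-\eta^2)^{-N/2}+\tfrac12(1+\eta^2)^{-N/2}\le1+CN^2\eta^4 .
\]
Its relative entropy is at most $\log\int\ell^2\dd\mu$. Let $H_j$ be the relative entropy, with respect to the standard Gaussian law, of the conditional law of $Z'_j$ given the lower levels. The chain rule gives $\E H_j\le C4^j\eta^4$.

\emph{Step 3: the coupling.} This conditional law is rotation invariant. So $Z'_j=r'_j\theta_j$, where $\theta_j$ is uniform on the Euclidean unit sphere and independent of $r'_j$ and the lower levels. For $j\le J$, put $Z_j=r_j\theta_j$, where $r_j$ is obtained from $r_j'$ by the conditional monotone transport to the radial law of a standard Gaussian vector. For $j>J$, put $Z_j=Z_j'/\sqrt{1+\eta\xi}$. The $Z_j$ are independent standard Gaussian vectors, so they are the coefficients of a Brownian motion $X$.

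Talagrand's inequality \cite{Tal} bounds the squared quadratic Wasserstein distance to a standard Gaussian law by twice the relative entropy. The Euclidean norm is $1$-Lipschitz and monotone transport is optimal on the line, so $\E(r_j-r_j')^2\le2\,\E H_j$. In the maximum norm, $\E|\theta_j|\le C2^{-j/2}\sqrt{j+1}$. Hence
\[
\E|X-X^\eta|^*\le C\sum_{j\le J}\eta^2\sqrt{j+1}+C\sum_{j>J}\eta\,2^{-j/2}\sqrt j\le C\eta^2\bigl(\log\tfrac1\eta\bigr)^{3/2}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: The play operator}\label{app:play}

The following facts are classical \cite{KPo}. We include a proof for c\`adl\`ag inputs. Here $\osc_z$ denotes the oscillation of a scalar path $z$.

\begin{lem}\label{lem:play}
Let $r>0$. There is a map $z\mapsto w$ on scalar c\`adl\`ag paths starting at $0$ which commutes with time changes and has the following properties.
\begin{enumerate}[(i)]
\item $|w-z|^*\le r$.
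\item $|w-w'|^*_t\le|z-z'|^*_t$ for all $t$ and any two inputs $z,z'$.
\item $\osc_w(I)\le\osc_z(I)$ for every interval $I$.
\item If $\osc_z(I)<2r$, then $w$ is monotone on $I$, left limits included.
\end{enumerate}
\end{lem}

\begin{proof}
For a step function $z$, let $w_0=0$, and at each jump time let $w_t$ be the median of $z_t-r$, $w_{t-}$ and $z_t+r$. Then (i) is clear, and (ii) holds because the median is $1$-Lipschitz in the maximum norm. On $[s,t]$, the path $w$ stays between $w_s\wedge(\inf z+r)$ and $w_s\vee(\sup z-r)$, with the infimum and supremum taken over $[s,t]$. Since $|w_s-z_s|\le r$, this gives (iii). An upward move of $w$ ends at $z-r$ and a downward move ends at $z+r$. A change of direction therefore requires $z$ to move by more than $2r$, which gives (iv). By (ii), the map extends to all c\`adl\`ag paths by uniform approximation, and each property passes to the limit.
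\end{proof}

\end{document}
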